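\documentclass[onecolumn]{revtex4}

\usepackage{amsmath,amssymb}

\begin{document}

\title{\Large Sharp Conditions for the Generalized Second Law in Quasi-Spherical Szekeres Space-Time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when the generalized second law (GSL) holds on the
cosmological apparent horizon of the $(n+2)$ dimensional
quasi-spherical Szekeres model. The curvature function and the dipole
are arbitrary, and the horizon is allowed to jump. If the matter is
given the horizon temperature, the GSL follows from the null energy
condition alone, with or without the first law. If the matter carries
its own conserved entropy, the GSL holds if and only if
$2\pi\Theta\ge\ddot R/\dot R$ on the horizon, where $R$ is the area
radius and $\Theta$ is the enthalpy per unit entropy. For expanding,
initially non-accelerating perfect fluid models with $\Lambda>0$,
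non-negative pressure and sound speed at most $c_s$, we find the
smallest $\Theta$ that guarantees the GSL at all times. In four
dimensions it is $\sqrt{\Lambda(1+3c_s^2)}/2\pi$, which for dust is the
Nariai temperature. For an arbitrary comoving observer in an
asymptotically de Sitter dust model, we show that the late-time
threshold is the Gibbons-Hawking temperature on the observer's apparent
horizon and $n+2$ times that temperature on the event horizon.
\end{abstract}

\maketitle

\section{\normalsize\bf{Introduction}}

A black hole has an entropy proportional to its area and a temperature
proportional to its surface gravity [1], and Gibbons and Hawking [2]
found the same for the de Sitter horizon. Jacobson [3] obtained the
field equations from the Clausius relation. Hayward [4] gave an area law
and a unified first law for evolving horizons, and Cai and Kim [5]
related the first law on the apparent horizon to the Friedmann
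equations. In FRW universes the generalized second law (GSL) holds on
this horizon when the matter is assigned the horizon temperature [6],
and the law is still used to select dark energy models [7]. Real matter
need not have the horizon temperature [8]. With the matter's own
entropy, the GSL has been tested on FRW event horizons in [9] and on FRW
apparent horizons by He and Zhang [10]. For flat FRW models they found
the exact condition, and for flat $\Lambda$CDM they deduced that the
mass per unit entropy must be at least the Gibbons-Hawking temperature.
Without symmetry, there is an area law for holographic screens [11] and
a GSL that depends on the quantum focussing conjecture [12]. Both use
the ordering of the leaves of the screen, which need not agree with
cosmic time.\\

The Szekeres-Szafron solutions [13] are exact cosmologies which in
general have no Killing vector. They were extended to $(n+2)$ dimensions
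in [14]. Their horizons are studied in [15], and their dipole is known
to drop out of volume averages [16]. Much less is known about the GSL in
such models. For the spherical Lema\^{\i}tre-Tolman-Bondi case,
conditions on the free functions were proposed in [17], and one void
model was examined numerically in [18]. Debnath [19] treated the
Szekeres model in two ways, both with the matter at the horizon
temperature. With the first law, that paper obtains inequalities for the
mass function, made explicit in the marginally bound case. Without the
first law, it leaves the sign of the entropy change undecided. It sets
the event horizon aside because of the difficulty of the null geodesic
equations.\\

Here we first settle both approaches of [19], after correcting the
horizon velocity and the area used there. We then drop the assumption of
equal temperatures and derive a necessary and sufficient condition for
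the GSL, which extends that of [10] to all Szekeres models. Our main
result is the optimal temperature above which the GSL holds at all
times, whatever the inhomogeneity and the spatial curvature. It is
strictly larger than the flat value of [10]. Finally we obtain the exact
late-time thresholds on the apparent horizon and the event horizon of an
off-centre observer, by an argument that uses no symmetry.\\

\section{\normalsize\bf{The Szekeres Model}}

We take $n\ge2$ and set $8\pi G$, $\hbar$, $k_B$ and the speed of light
equal to one. The metric is [13,14]
\begin{equation}\label{metric}
ds^{2}=-dt^{2}+X^{2}dr^{2}+R^{2}e^{2\nu}\sum_{i=1}^{n}dx_{i}^{2},\qquad
X=\frac{R'+R\nu'}{\Gamma},\qquad \Gamma=\sqrt{1+f(r)},
\end{equation}
where $R=R(t,r)$ and
\begin{equation}\label{nu}
e^{-\nu}=A(r)\sum_i x_{i}^{2}+\sum_i B_{i}(r)x_{i}+C(r),\qquad
\sum_i B_{i}^{2}-4AC=-1 .
\end{equation}
A dot means $\partial_t$ at fixed $r$ and a prime means $\partial_r$ at
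fixed $t$. We assume that the functions are smooth, that $r=0$ is a
regular centre, that $\Gamma>0$, and that shells do not cross, so that
$X>0$.

A shell $t,r=$ constant is a round sphere of radius $R$. With
$d\omega=e^{n\nu}d^nx$, the integral $\int d\omega=\omega_n$ is the area
of the unit $n$-sphere. Differentiating in $r$ gives
$\int\nu'd\omega=0$, and hence $R'>0$. The area, the areal volume and
the Misner-Sharp energy of a shell are
\begin{equation}\label{AVE}
{\cal A}=\omega_nR^n,\qquad V=\frac{\omega_nR^{n+1}}{n+1},\qquad
E=\frac n2\,\omega_nR^{n-1}(\dot R^2-f).
\end{equation}
The source is $T^\mu_{\ \nu}={\rm diag}(-\rho,p_r,p_T,\dots,p_T)$, in
which we include any cosmological constant. The field equations give
(see the Appendix)
\begin{equation}\label{field}
\rho=\frac{E'+(n+1)E\nu'}{{\cal A}\,(R'+R\nu')},\qquad
p_r=-\frac{n\ddot R}{R}-\frac{n(n-1)}{2}\,\frac{\dot R^2-f}{R^2}.
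\end{equation}
The density varies over each shell. We therefore introduce the proper
volume average of a function $Z$ over a thin shell, and the mean
enthalpy density $w$:
\begin{equation}\label{avg}
\langle Z\rangle=\frac{1}{\omega_nR'}\int Z\,(R'+R\nu')\,d\omega ,\qquad
w=\langle\rho\rangle+p_r .
\end{equation}
The null energy condition implies $w\ge0$, which we assume throughout.
From (\ref{AVE}) and (\ref{field}) we get
$E'={\cal A}\langle\rho\rangle R'$ and $\dot E=-{\cal A}p_r\dot R$. It
follows that
\begin{equation}\label{dE}
dE={\cal A}\left(\langle\rho\rangle\,dR-w\dot R\,dt\right)
={\cal A}\left(wR'\,dr-p_r\,dR\right)
\end{equation}
and
\begin{equation}\label{w}
\frac{Rw}{n}=\frac{\dot R\dot R'-\Gamma\Gamma'}{R'}-\ddot R .
\end{equation}
These relations are exact, and the dipole $\nu'$ does not appear in
them.

\section{\normalsize\bf{GSL on the Apparent Horizon}}

The null expansions of a shell are $n(\dot R\pm\Gamma)/R$ (see the
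Appendix). We call an expanding shell marginal if
\begin{equation}
\chi\equiv\dot R-\Gamma=0 .
\end{equation}
At the centre $\chi=-1$. An inhomogeneous slice can contain several
marginal shells. The cosmological apparent horizon is the innermost one,
and we denote its radius by $R_A(t)$. We assume that it exists on each
slice and stays in a compact part of the model during each compact time
interval. The GSL is the statement that $S=S_A+S_I$, the sum of the
horizon entropy and the internal entropy, does not decrease with $t$.

Our treatment differs from [19] in two points. The area and volume used
there contain the coordinate-dependent factors $e^{n\nu}$ and
$e^{(n+1)\nu}$, whereas (\ref{AVE}) is integrated over the sphere. Also,
$dR_A/dt$ is identified there with the velocity $\dot R=\Gamma$ of the
matter at the horizon. The two are different: in de Sitter space $R_A$
is constant although $\dot R>0$. So we first find the motion of the
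horizon.

Use $(t,R)$ as coordinates on the set of shells. By (\ref{w}),
\begin{equation}\label{chi}
\left.\frac{\partial\chi}{\partial t}\right|_R
=\ddot R-\frac{\dot R}{R'}(\dot R'-\Gamma')
=\frac{\Gamma'}{R'}\,\chi-\frac{Rw}{n}.
\end{equation}
This equation is linear in $\chi$ and its source is non-positive. Hence
$\chi<0$ is preserved to the future at fixed $R$. Now let
$R_0<R_A(t_1)$. For $t>t_1$, all shells with $R\le R_0$ have $\chi<0$ as
long as the slices contain a shell of radius $R_0$. They always do: on
the first slice without one, every shell would have $R<R_0$ and so
$\chi<0$, and there would be no horizon. Therefore {\it $R_A(t)$ is
non-decreasing}. It is also continuous from the left, because a limit of
marginal shells is marginal. It can jump outwards, when the innermost
marginal shell meets the next one and both disappear.

Let ${\cal C}$ be the graph of $R_A(t)$ with each jump filled in by a
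segment of constant $t$. Along ${\cal C}$, both $t$ and $R$ are
non-decreasing Lipschitz functions of the parameter $t+R$. The change of
any smooth function of $(t,R)$ is thus the integral of its differential,
which exists almost everywhere on ${\cal C}$. Off the jump segments we
have $\chi=0$, and so $E=\frac n2\omega_nR^{n-1}$. A Lipschitz function
has zero derivative almost everywhere on its zero set. Hence, almost
everywhere off the jumps,
\begin{equation}
dE={\cal A}K\,dR,\qquad K\equiv\frac{n(n-1)}{2R^2}.
\end{equation}
Comparing with (\ref{dE}) and using (\ref{field}), we obtain
\begin{equation}\label{motion}
(\langle\rho\rangle-K)\,dR=w\dot R\,dt,\qquad
{\cal A}wR'\,dr={\cal A}(K+p_r)\,dR=-\ddot R\,d{\cal A}.
\end{equation}
These equations also hold on any smooth arc of marginal shells.

\subsection{\large\bf{Validity of the GSL using the First Law}}

As in [19], let the matter and the horizon share a temperature $T_A>0$.
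By (\ref{dE}), the energy leaving a sphere of fixed radius in time $dt$
is ${\cal A}w\dot R\,dt$. The Clausius relation and the Gibbs relation
read
\begin{equation}\label{CG}
T_A\,dS_A={\cal A}w\dot R\,dt,\qquad
T_A\,dS_I=dE+p_r\,dV={\cal A}wR'\,dr .
\end{equation}
Their sum is
\begin{equation}\label{first}
T_A\,dS={\cal A}\,w\,dR ,
\end{equation}
which is non-negative on all of ${\cal C}$. Where the horizon moves
smoothly and $w>0$, (\ref{motion}) turns this into
\begin{equation}
T_A\frac{dS}{dt}=\frac{{\cal A}\,w^2\sqrt{1+f}}{\langle\rho\rangle-K}.
\end{equation}

\subsection{\large\bf{Validity of the GSL without the First Law}}

Now take $S_A={\cal A}/4G=2\pi{\cal A}$ and $T_A=|\kappa|/2\pi$. For
$\kappa$ we use the Hayward surface gravity [4] in the form given in
[19], with the factor $e^\nu$ removed and averaged over the shell. With
$h_{ab}={\rm diag}(-1,X^2)$, this is
\begin{equation}\label{kappa}
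\kappa=\left\langle\frac{e^{-\nu}}{2X}\,
\partial_a\!\left(Xh^{ab}\partial_b(Re^\nu)\right)\right\rangle
=-\frac{\ddot R}{2}-\frac{\dot R\dot R'-\Gamma\Gamma'}{2R'}
=-\ddot R-\frac{Rw}{2n}.
\end{equation}
Off the jumps, the Gibbs relation and (\ref{motion}) give
$T_A\,dS_I=-\ddot R\,d{\cal A}$. Therefore
\begin{equation}\label{second}
T_A\,dS=\left(|\kappa|+\kappa+\frac{Rw}{2n}\right)d{\cal A}.
\end{equation}
The bracket is non-negative for either sign of $\kappa$. On a jump we
have $T_A\,dS=|\kappa|\,d{\cal A}+{\cal A}w\,dR\ge0$. On any other smooth
branch of marginal shells with $w>0$, (\ref{motion}) shows that $dR/dt$
has the sign of $\langle\rho\rangle-K$. We have proved the following.\\

{\bf Result 1.} {\it In both equal-temperature approaches, wherever
$T_A\ne0$, the null energy condition implies the GSL on the apparent
horizon. No further condition on $f$, $\nu$ or the mass function is
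needed. On any other smooth branch of marginal shells with $w>0$, the
GSL holds if and only if $\langle\rho\rangle>n(n-1)/2R^2$.}

\subsection{\large\bf{Validity of the GSL without Equal Temperatures}}

We keep $S_A=2\pi{\cal A}$ and let the matter carry its own entropy
current $su^\mu$, where $u=\partial_t$, $s>0$ and
$\nabla_\mu(su^\mu)\ge0$. From now on $w>0$. The entropy inside a shell
is
\begin{equation}
S_I(t,r)=\int_0^r\frac{{\cal A}\langle s\rangle R'}{\Gamma}\,dr .
\end{equation}
Its production rate $\Pi=\dot S_I$ is non-negative, and it vanishes for
adiabatic flow. Define
\begin{equation}
\Theta=\frac{w}{\langle s\rangle}.
\end{equation}
If $\rho+p_r\ge T_0s$ at every point of a shell, then $\Theta\ge T_0$.
By the Euler relation, this is the case for a perfect fluid with
temperature at least $T_0$ and non-negative chemical potential. For
dust, $\Theta$ is the mass per unit entropy.

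On a jump,
$dS=2\pi\,d{\cal A}+{\cal A}\langle s\rangle\Gamma^{-1}dR>0$. Off the
jumps we use (\ref{motion}) and $\Gamma=\dot R$ to find
\begin{equation}\label{balance}
dS=\Pi\,dt+\left(2\pi-\frac{\ddot R}{\Theta\dot R}\right)d{\cal A}.
\end{equation}
Since $dt\ge0$ and $d{\cal A}\ge0$ on ${\cal C}$, the GSL holds if
\begin{equation}\label{crit}
\Theta\ \ge\ \frac{1}{2\pi}\,\frac{\ddot R}{\dot R}
\qquad\text{at } R=R_A(t)\text{ for all }t .
\end{equation}

Conversely, suppose that the flow is adiabatic and that (\ref{crit})
fails at a time $t_*$. By (\ref{chi}),
$\partial_t\chi|_R=-Rw/n\ne0$ at $(t_*,R_A(t_*))$. Near this point the
marginal shells therefore form a single smooth arc $t=t(R)$, and on this
arc $dS/dR<0$ by (\ref{balance}). For $t$ slightly less than $t_*$, left
continuity puts $(t,R_A(t))$ on the arc, with $R_A(t)<R_A(t_*)$. Hence
$S(t)>S(t_*)$.\\

{\bf Result 2.} {\it On an open time interval, condition (\ref{crit})
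implies the GSL, including across jumps of the horizon. For adiabatic
flow it is also necessary.}\\

For flat FRW models, (\ref{crit}) reduces to the condition for the
accelerating phase found in [10].

\subsection{\large\bf{The Optimal Temperature}}

Condition (\ref{crit}) involves the motion of the shells. We now replace
it by a constant. Write $\rho=\rho_m+\Lambda$ and $p_r=p_m-\Lambda$, and
assume $\rho_m>0$ and $p_m\ge0$. On a comoving ball use the positive
measure $d\tilde V=R^n(R'+R\nu')\,dr\,d\omega$, whose total is $V$. The
mean matter density is
\begin{equation}\label{rhobar}
\bar\rho=\frac1V\int\rho_m\,d\tilde V=\frac EV-\Lambda>0,\qquad
\dot{\bar\rho}=-\frac{\dot V}{V}(\bar\rho+p_m).
\end{equation}
With $H^2=2\Lambda/n(n+1)$, equations (\ref{AVE}) and (\ref{field})
become
\begin{equation}\label{fried}
\dot R^2=f+\left(H^2+\frac{2\bar\rho}{n(n+1)}\right)R^2,\qquad
\ddot R=(H^2-D)R,\qquad
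D=\frac{(n-1)\bar\rho+(n+1)p_m}{n(n+1)} .
\end{equation}
If $\Lambda\le0$, then $\ddot R<0$ and the GSL holds for every $\Theta$.
So let $\Lambda>0$. If $f\ge0$, then $\ddot R<H^2R$ and $\dot R>HR$.
The Gibbons-Hawking value $\Theta\ge H/2\pi$ is then sufficient, even
with anisotropic stress. It cannot be lowered, because
$\ddot R/\dot R\to H$ in flat $\Lambda$CDM [10].

For $f<0$ this argument fails, since $\dot R$ can be arbitrarily small.
To cover all $f$, consider perfect fluid models with the following
properties for $t\ge t_0$:

(i) the shells expand, $\dot R>0$;

(ii) no shell accelerates initially, $\ddot R(t_0,r)\le0$;

(iii) along each flow line $\dot p_m=c^2\dot\rho_m$, with
$0\le c\le c_s$ for a constant $c_s$.

\noindent
Property (ii) holds if $(n-1)\rho_m+(n+1)p_m\ge2\Lambda$ on the initial
slice. For adiabatic flow, $c$ is the local speed of sound. No
barotropic equation of state is assumed.

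We first show that (iii) passes to the mean density:
\begin{equation}\label{sound}
-\dot p_m\le-c_s^2\,\dot{\bar\rho}.
\end{equation}
The flow is geodesic, so $p_m$ depends only on $t$. If $\dot p_m\ge0$,
then (\ref{sound}) follows from $\dot{\bar\rho}<0$. Let $\dot p_m<0$,
and let $\vartheta=\dot X/X+n\dot R/R$ be the expansion, so that
$\int\vartheta\,d\tilde V=\dot V$. The conservation law
$\dot\rho_m=-\vartheta(\rho_m+p_m)$ and (iii) give
$0<-\dot p_m\le c_s^2\vartheta(\rho_m+p_m)$ at every point. In
particular $\vartheta>0$. We take square roots, integrate, and apply the
Cauchy-Schwarz inequality:
\begin{equation}
-\dot p_mV^2\le c_s^2\left(\int\sqrt{\vartheta(\rho_m+p_m)}\,
d\tilde V\right)^2\le c_s^2\,\dot V\,V(\bar\rho+p_m)
=-c_s^2V^2\dot{\bar\rho}.
\end{equation}
This proves (\ref{sound}).

Now define $\mu>H$ by
\begin{equation}\label{mu}
\mu^2=\frac{2\Lambda}{n}\left(1+\frac{n+1}{n-1}\,c_s^2\right).
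\end{equation}
Since $p_m\ge0$, we have $\bar\rho+p_m\le n(n+1)D/(n-1)$. Together with
(\ref{rhobar}) and (\ref{sound}), this gives
\begin{equation}
-R\dot D\le\frac{n-1+(n+1)c_s^2}{n}\,(\bar\rho+p_m)\,\dot R
\le\frac{\mu^2}{H^2}\,D\dot R .
\end{equation}
Whenever $\ddot R\ge0$ we have $D\le H^2$, and therefore
\begin{equation}\label{jerk}
\partial_t\ddot R=(H^2-D)\dot R-R\dot D
\le\left[H^2+\left(\frac{\mu^2}{H^2}-1\right)D\right]\dot R
\le\mu^2\dot R .
\end{equation}
Suppose a shell has $\ddot R>0$ at time $t_2$. By (ii), there is a last
earlier time $t_1$ at which $\ddot R=0$. On $[t_1,t_2]$,
\begin{equation}
\partial_t\left(\ddot R^2-\mu^2\dot R^2\right)
=2\ddot R\left(\partial_t\ddot R-\mu^2\dot R\right)\le0 ,
\end{equation}
and the bracket on the left is negative at $t_1$. Hence
\begin{equation}\label{rate}
\ddot R/\dot R<\mu
\end{equation}
on every shell at every time. So $\Theta\ge\mu/2\pi$ implies
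(\ref{crit}).

It remains to show that no smaller constant works. Choose a small
$p_*>0$, and define $\rho_*$ by $(n-1)\rho_*+(n+1)p_*=2\Lambda$. Take a
smooth equation of state $p_m=P(\rho_m)$ with $P=0$ for
$\rho_m\le\rho_*/2$. Let $dP/d\rho_m$ be a non-negative bump with
integral $2p_*$, symmetric about $\rho_*$ and with maximum $c_s^2$
there. Then $P(\rho_*)=p_*$ and (iii) holds. If $c_s=0$, take instead
$p_*=0$ and $P=0$.

Consider the closed model $R=a(t)r$, $f=-kr^2$, $\nu'=0$, with
$\rho_m=\rho_*$ at $a=1$. It obeys
\begin{equation}
\dot a^2=U(a)-k,\qquad U(a)=\frac{2(\rho_m(a)+\Lambda)a^2}{n(n+1)},\qquad
\ddot a=\frac12\frac{dU}{da}=a(H^2-D).
\end{equation}
Here $D$ decreases strictly with $a$ and equals $H^2$ at $a=1$. Thus $U$
has its only minimum at $a=1$, where
\begin{equation}
\mu_*^2\equiv\frac12\frac{d^2U}{da^2}
=\frac{n-1+(n+1)c_s^2}{n}\,(\rho_*+p_*).
\end{equation}
Note that $\mu_*\to\mu$ as $p_*\to0$. For $0<k<U(1)$ the model expands
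for ever from a big bang, and it satisfies (ii) on any slice with $a<1$.
Its horizon lies at $r=(\dot a^2+k)^{-1/2}$, where $\Gamma>0$. Moreover
\begin{equation}\label{limit}
\lim_{a\downarrow1}\ \lim_{k\uparrow U(1)}\ \frac{\ddot R}{\dot R}
=\lim_{a\downarrow1}\frac{dU/da}{2\sqrt{U(a)-U(1)}}=\mu_* .
\end{equation}
For adiabatic flow $s=s_0a^{-(n+1)}$ and $d\ln\Theta=dP/(\rho_m+P)$.
So $\ln\Theta$ varies by at most $4p_*/\rho_*$ over the whole history.
Given $0<T_1<\mu/2\pi$, choose $p_*$ so small that
$2\pi T_1e^{4p_*/\rho_*}<\mu_*$, and choose $s_0$ so that
$\inf\Theta=T_1$. By (\ref{limit}), there are values of $a$ and $k$ for
which (\ref{crit}) fails. By Result 2, the GSL fails in that model.\\

{\bf Result 3.} {\it In every perfect fluid Szekeres model with
$\Lambda>0$, $\rho_m>0$, $p_m\ge0$ and properties (i)--(iii), the GSL
holds on the apparent horizon for all $t\ge t_0$, provided that on the
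horizon}
\begin{equation}\label{Tc}
\Theta\ \ge\ T_c=\frac1{2\pi}
\sqrt{\frac{2\Lambda}{n}\left(1+\frac{n+1}{n-1}\,c_s^2\right)} .
\end{equation}
{\it The constant is optimal for every $n$ and $c_s$. For each
$0<T_1<T_c$, there is such a model with $\Theta\ge T_1$ everywhere in
which the GSL fails.}\\

For dust, $T_c=\sqrt{n+1}\,H/2\pi$ is the temperature of the Nariai
space-time [20]. In that case (\ref{sound}) is trivial and the proof
applies to each shell separately. Since $D\to\infty$ as $R\to0$ along a
shell, (ii) may then be replaced by the requirement that each shell has
expanded from a big bang, simultaneous or not. In general, $2\pi T_c$ is
the largest growth rate $\mu_*$ of Eddington's instability of the
Einstein static universe [21] that the matter allows.

\section{\normalsize\bf{GSL on the Horizons of an Arbitrary Observer}}

So far the horizon has been one of the shells. A comoving observer away
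from the centre has two horizons of their own, and in general neither is
a shell. One is the event horizon. The other is the observer's apparent
horizon, or holographic screen [11]: on each past light cone of the
observer, it is the cut where the expansion of the generators vanishes.
We find the late-time entropy of both for adiabatic dust with
$\Lambda>0$.

We put $H=1$ in the calculation. Restoring $H$ multiplies $S$ by
$H^{-n}$ and replaces $\Theta$ by $\Theta/H$. Let $\eta=e^{-t}$, and let
the observer be at $y=0$ in comoving coordinates $y^i$. We use only two
properties of the space-time near $\eta=0$, $y=0$:

(a) the metric is
$\eta^{-2}\left(-d\eta^2+\gamma_{ij}(\eta,y)dy^idy^j\right)$, where
$\gamma$ is smooth and positive definite up to and including $\eta=0$;

(b) the Weyl tensor is $O(\eta^{(n+2)/2})$ in comoving orthonormal
frames.

\noindent
For $n=2$, (b) follows from (a) by conformal invariance of the Weyl
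tensor.

These properties hold in Szekeres dust models for all $n$. There
$\dot R^2=R^2+f+2M(r)R^{1-n}$. Near a shell $r>0$ on which $R\to\infty$,
integration gives
\begin{equation}
\eta=\frac{b(r)}{R}\exp\int_0^{1/R}
\left[(1+f\zeta^2+2M\zeta^{n+1})^{-1/2}-1\right]\frac{d\zeta}{\zeta},
\end{equation}
with $b$ smooth and positive. By the inverse function theorem, $\eta R$
is smooth in $(\eta,r)$ and equals $b$ at $\eta=0$. So (a) holds if
$b'+b\nu'>0$ at the observer, that is, if shells do not cross there in
the limit $t\to\infty$. The curvatures (\ref{sect}) of the Appendix are
then all $1+O(\eta^{n+1})$, which gives (b).

Choose coordinates with $\gamma_{ij}(0,0)=\delta_{ij}$. Conservation of
mass gives $\rho_m=\eta^{n+1}\hat\rho$ with $\hat\rho$ smooth, and we
assume $\hat\rho_0=\hat\rho(0,0)>0$. The ratio $\rho_m/s$ is a smooth
function of $y$ alone. Let $\Theta_0$ be its value at the observer.
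Below, ${\cal O}(z^j)$ means $z^j$ times a function that is smooth up to
$z=0$, so that such terms may be differentiated.

Let ${\cal N}_\epsilon$ be the past light cone of the point
$\eta=\epsilon$, $y=0$. Then ${\cal N}_0$ is the event horizon at late
times. Null geodesics are conformally invariant, so by (a) the
generators have the form
\begin{equation}
y=(\eta-\epsilon)\,Y(\epsilon,\eta,v),\qquad Y(0,0,v)=v ,
\end{equation}
where $v$ is a unit vector labelling the direction and $Y$ is smooth.
The area element of any cut of ${\cal N}_\epsilon$ is therefore $G^n$
times that of the unit sphere, with
\begin{equation}\label{G}
G=\left(1-\frac\epsilon\eta\right)\Psi(\epsilon,\eta,v),\qquad
\Psi\text{ smooth},\qquad\Psi(0,0,v)=1 .
\end{equation}

We shall meet families of cuts of the form $y=z\,(v+{\cal O}(z))$. For
small $z$ they are star-shaped in $y$, so their interiors are swept out
by $\xi y$ with $0\le\xi\le1$. The comoving entropy density is
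independent of time. Integrating it over the interior gives
\begin{equation}\label{SI}
S_I=\frac{{\cal M}(z)}{\Theta_0}+{\cal O}(z^{n+2}),\qquad
{\cal M}(z)=\frac{\omega_n\hat\rho_0}{n+1}\,z^{n+1}.
\end{equation}

\subsection{\large\bf{The Event Horizon}}

The future-directed affine tangent to a generator of ${\cal N}_0$ can be
written $l=-\eta^2N\,d/d\eta$, with $N=1+{\cal O}(\eta)$. Its frequency
in the dust frame is $\eta N$. Let ${\cal B}$ be the matrix of expansion
and shear of $l$ in a parallel orthonormal screen frame. The metric of
the cuts of ${\cal N}_0$ is $\gamma_{ij}\,dY^idY^j$, which is smooth and
non-degenerate up to $\eta=0$. Hence ${\cal B}=O(\eta^2)$. The optical
equation is
\begin{equation}\label{optical}
\eta^2N\,\frac{d{\cal B}}{d\eta}={\cal B}^2+{\cal R},\qquad
{\rm tr}\,{\cal R}=\hat\rho N^2\eta^{n+3},
\end{equation}
where ${\cal R}$ is the tidal matrix. The constant curvature part of the
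Riemann tensor does not contribute to ${\cal R}$, so (b) gives
${\cal R}=O(\eta^{2+(n+2)/2})$. Thus
$|d{\cal B}/d\eta|\le{\rm const}\,(|{\cal B}|+\eta^{(n+2)/2})$, and
Gronwall's inequality yields ${\cal B}=O(\eta^{(n+4)/2})$. The term
${\cal B}^2$ is therefore of higher order than ${\rm tr}\,{\cal R}$.
Integrating the trace of (\ref{optical}), we get
\begin{equation}
-n\eta^2N\,\partial_\eta\ln\Psi={\rm tr}\,{\cal B}
=\frac{\hat\rho_0}{n+2}\,\eta^{n+2}+O(\eta^{n+3}).
\end{equation}
Since $\Psi$ is smooth, Taylor's theorem gives
\begin{equation}\label{Psi}
\Psi(0,\eta,v)=1-\alpha\eta^{n+1}+{\cal O}(\eta^{n+2}),\qquad
\alpha=\frac{\hat\rho_0}{n(n+1)(n+2)} .
\end{equation}
On the cut $\eta=z$ of the event horizon, (\ref{G}), (\ref{SI}) and
(\ref{Psi}) now give the total entropy
\begin{equation}\label{SE}
S=2\pi\omega_n-\left(\frac{2\pi}{n+2}-\frac1{\Theta_0}\right){\cal M}(z)
+{\cal O}(z^{n+2}).
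\end{equation}

\subsection{\large\bf{The Observer's Apparent Horizon}}

By (\ref{G}), the expansion of ${\cal N}_\epsilon$ vanishes where
\begin{equation}\label{marg}
\epsilon+\eta(\eta-\epsilon)\,\partial_\eta\ln\Psi=0 .
\end{equation}
By (\ref{Psi}), the left side equals
$\epsilon\,(1+{\cal O}(\eta))-(n+1)\alpha\eta^{n+2}+{\cal O}(\eta^{n+3})$.
The implicit function theorem gives a unique solution near
$\epsilon=\eta=0$, and it has the form
$\epsilon=(n+1)\alpha\eta^{n+2}(1+{\cal O}(\eta))$. Label the cones by
$z$, where $\epsilon=(n+1)\alpha z^{n+2}$. Then
$z=\eta\,(1+{\cal O}(\eta))$, which inverts smoothly to
$\eta=z+{\cal O}(z^2)$.

Each late cone therefore has a smooth marginal cut. On it
$y=z\,(v+{\cal O}(z))$ and
\begin{equation}
G=\left[1-(n+1)\alpha z^{n+1}\right]\left[1-\alpha z^{n+1}\right]
+{\cal O}(z^{n+2})=1-(n+2)\alpha z^{n+1}+{\cal O}(z^{n+2}).
\end{equation}
With (\ref{SI}), the total entropy is
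\begin{equation}\label{SA}
S=2\pi\omega_n-\left(2\pi-\frac1{\Theta_0}\right){\cal M}(z)
+{\cal O}(z^{n+2}).
\end{equation}
In both (\ref{SE}) and (\ref{SA}), $z$ decreases to zero as time
increases. For small $z$, the derivative of $S$ with respect to time
thus has the sign of the bracket.\\

{\bf Result 4.} {\it Let a comoving observer in an adiabatic dust
universe satisfy (a), (b) and $\hat\rho_0>0$. No symmetry is required.
Put}
\begin{equation}
T_{\rm app}=\frac{H}{2\pi},\qquad T_{\rm ev}=\frac{(n+2)H}{2\pi}.
\end{equation}
{\it At all sufficiently late times, the total entropy for the
observer's apparent horizon increases strictly if
$\Theta_0>T_{\rm app}$ and decreases strictly if
$\Theta_0<T_{\rm app}$. The same statement holds for the event horizon,
with $T_{\rm ev}$ in place of $T_{\rm app}$.}

\section{\normalsize\bf{Discussions}}

When the true motion of the horizon is used, the GSL in the two
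equal-temperature approaches of [19] follows from the null energy
condition. The bounds on the mass function obtained there are not
needed, and the undecided case is settled by (\ref{second}).

When the matter has its own entropy, the GSL is a real restriction,
given exactly by (\ref{crit}) for adiabatic flow. It can fail only while
the shell at the horizon accelerates, which by (\ref{motion}) is when
matter flows out. The Gibbons-Hawking bound of flat $\Lambda$CDM [10]
extends to all inhomogeneous models with $f\ge0$, but it is not
sufficient when $f$ can be negative. For the class (i)--(iii) the
correct bound is (\ref{Tc}). In four dimensions it is $\sqrt3$ times the
Gibbons-Hawking temperature for dust, and $2\sqrt3$ times that
temperature if the sound speed is limited only by causality. Since
(\ref{Tc}) is optimal and grows without limit with $c_s$, some bound on
the sound speed is indispensable.

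For $H/2\pi<\Theta_0<(n+2)H/2\pi$, the GSL holds at late times on an
observer's apparent horizon and fails on the same observer's event
horizon. This separates the two horizons without assuming homogeneity or
equal temperatures. Result 4 does not cover intermediate times or
equality in the thresholds. Throughout, the matter entropy is
hydrodynamic, and the entanglement entropy of quantum fields is not
included.\\

$${\bf APPENDIX}$$

Let $u=\partial_t$ and $e=X^{-1}\partial_r$, and let
$q=R^2e^{2\nu}\sum_i dx_i^2$ be the metric of a shell. From
(\ref{metric}), the second fundamental forms of the shell along $u$ and
$e$ are $(\dot R/R)\,q$ and $(\Gamma/R)\,q$. The expansions along
$u\pm e$ are thus $n(\dot R\pm\Gamma)/R$.

By (\ref{nu}), $\nu'$ is a linear combination of $e^\nu$, $x_ie^\nu$ and
$\sum_ix_i^2e^\nu$. These functions span the constants and the first
spherical harmonics of the shell. Since $\nu'$ has zero mean, it is a
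first harmonic. So the Hessian of $X$ on the shell is
$-\nu'q/(\Gamma R)$. The Gauss, Codazzi and Riccati equations for the
shells then show that the curvature operator of a slice is diagonal. Its
sectional curvatures are
\begin{equation}
\frac{1-\Gamma^2}{R^2}=-\frac{f}{R^2},\qquad
\frac{\nu'}{\Gamma RX}-e\!\left(\frac\Gamma R\right)-\frac{\Gamma^2}{R^2}
=-\frac{f'/2+f\nu'}{\Gamma RX},
\end{equation}
for planes tangent to the shell and planes containing $e$ respectively.

The extrinsic curvature of a slice has eigenvalue $\lambda_1=\dot X/X$
along $e$ and eigenvalue $\lambda_2=\dot R/R$ along the shell. They
satisfy $(\lambda_1-\lambda_2)X=R\lambda_2'/\Gamma$, and hence
\begin{equation}
e(\lambda_2)=(\lambda_1-\lambda_2)\frac\Gamma R,\qquad
\partial_{x_i}\lambda_1=(\lambda_2-\lambda_1)\frac{\partial_{x_i}X}{X},
\qquad \partial_{x_i}\lambda_2=0 .
\end{equation}
By the Codazzi equation, these relations say that the components of the
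Riemann tensor with exactly one index along $u$ vanish. Put
$\psi=(\dot R^2-f)/R^2$ and $\phi=\ddot R/R$. The Gauss and Riccati
equations for the slices now give a diagonal space-time curvature
operator, with sectional curvatures
\begin{equation}\label{sect}
{\cal K}_{ij}=\psi,\qquad
{\cal K}_{ei}=\psi+\frac{R\psi'}{2(R'+R\nu')},\qquad
{\cal K}_{ui}=\phi,\qquad
{\cal K}_{ue}=\phi+\frac{R\phi'}{R'+R\nu'} .
\end{equation}
Finally, $\rho=\frac12n(n-1){\cal K}_{ij}+n{\cal K}_{ei}$ and
$-p_r=\frac12n(n-1){\cal K}_{ij}+n{\cal K}_{ui}$, which are equations
(\ref{field}). For dust with $H=1$ we have $\psi=1+2M/R^{n+1}$ and
$\phi=1-(n-1)M/R^{n+1}$, as used in Section IV.\\

{\bf References:}\\
\\
$[1]$ J. D. Bekenstein, {\it Phys. Rev. D} {\bf 7} 2333 (1973);
S. W. Hawking, {\it Commun. Math. Phys.} {\bf 43} 199 (1975).\\
$[2]$ G. W. Gibbons and S. W. Hawking, {\it Phys. Rev. D} {\bf 15} 2738 (1977).\\
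$[3]$ T. Jacobson, {\it Phys. Rev. Lett.} {\bf 75} 1260 (1995).\\
$[4]$ S. A. Hayward, {\it Phys. Rev. D} {\bf 49} 6467 (1994);
{\it Class. Quantum Grav.} {\bf 15} 3147 (1998).\\
$[5]$ R. G. Cai and S. P. Kim, {\it JHEP} {\bf 02} 050 (2005).\\
$[6]$ B. Wang, Y. Gong and E. Abdalla, {\it Phys. Rev. D} {\bf 74} 083520 (2006);
K. Karami and A. Abdolmaleki, arXiv:0909.2427; A. Sheykhi, arXiv:1012.0383.\\
$[7]$ M. H. Cruz, M. Cruz, J. Saavedra and E. N. Saridakis, arXiv:2608.10495.\\
$[8]$ D. W. Tian and I. Booth, arXiv:1411.6547.\\
$[9]$ P. C. W. Davies, {\it Class. Quantum Grav.} {\bf 4} L225 (1987);
T. M. Davis, P. C. W. Davies and C. H. Lineweaver,
{\it Class. Quantum Grav.} {\bf 20} 2753 (2003).\\
$[10]$ S. He and H. Zhang, {\it JHEP} {\bf 12} 052 (2007);
arXiv:0712.3821; arXiv:0805.4614.\\
$[11]$ R. Bousso, {\it JHEP} {\bf 06} 028 (1999);
R. Bousso and N. Engelhardt, {\it Phys. Rev. Lett.} {\bf 115} 081301 (2015).\\
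$[12]$ R. Bousso and N. Engelhardt, {\it Phys. Rev. D} {\bf 93} 024025 (2016).\\
$[13]$ P. Szekeres, {\it Commun. Math. Phys.} {\bf 41} 55 (1975);
D. A. Szafron, {\it J. Math. Phys.} {\bf 18} 1673 (1977).\\
$[14]$ S. Chakraborty and U. Debnath, {\it Int. J. Mod. Phys. D} {\bf 13} 1085 (2004).\\
$[15]$ P. Szekeres, {\it Phys. Rev. D} {\bf 12} 2941 (1975);
C. Hellaby and A. Krasi\'nski, {\it Phys. Rev. D} {\bf 66} 084011 (2002);
A. Krasi\'nski and K. Bolejko, arXiv:1202.5970;
E. Pol\'a\v{s}kov\'a and O. Sv\'{\i}tek, arXiv:1803.11005.\\
$[16]$ K. Bolejko, {\it Gen. Rel. Grav.} {\bf 41} 1585 (2009);
R. A. Sussman and K. Bolejko, {\it Class. Quantum Grav.} {\bf 29} 065018 (2012).\\
$[17]$ S. Chakraborty, N. Mazumder and R. Biswas, arXiv:1006.2519.\\
$[18]$ P. Mishra and T. P. Singh, arXiv:1406.0563.\\
$[19]$ U. Debnath, {\it EPL} {\bf 94} 29001 (2011), arXiv:1007.4612.\\
$[20]$ R. Bousso and S. W. Hawking, {\it Phys. Rev. D} {\bf 54} 6312 (1996).\\
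$[21]$ A. S. Eddington, {\it Mon. Not. R. Astron. Soc.} {\bf 90} 668 (1930);
J. D. Barrow, G. F. R. Ellis, R. Maartens and C. G. Tsagas,
{\it Class. Quantum Grav.} {\bf 20} L155 (2003).

\end{document}
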